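# Optimal bounds for the eigenvalue dislocation of Dirac operators on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_R$ be the number of eigenvalues of a Dirac operator in $[0,R)$ minus the number in $[-R,0)$. For star graphs with $n$ edges and Robin matching conditions, Adamyan, Langer, Tretter and Winklmeier bounded the eventual deviation of $d_R$ from a constant by $n+2$. We determine the optimal bounds for every compact metric graph and all self-adjoint vertex conditions, with integrable potentials. On a star, the deviation is at most $n$, and generically at most $n/2$. For Robin conditions we evaluate the optimal bounds in closed form. We also find the limiting distribution of $d_R$.

## 1. Introduction

For a self-adjoint operator $T$ with discrete spectrum, put
$$d_R=\#\{\text{eigenvalues in }[0,R)\}-\#\{\text{eigenvalues in }[-R,0)\},$$
counting multiplicities. On each edge $e=[0,l_e]$ of a compact metric graph, consider the Dirac–Krein expression
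$$H=-\begin{pmatrix}0&-1\\1&0\end{pmatrix}\frac d{dx}+\begin{pmatrix}p_e&q_e\\q_e&-p_e\end{pmatrix},\qquad p_e,q_e\in L^1(0,l_e;\mathbb R),$$
acting on $y=(f,g)^{\rm t}$.

**The best previous result.** Adamyan, Langer, Tretter and Winklmeier [1] treat a star with $n$ edges. At the outer vertices they impose
$$\cos\alpha_j\,f_j(l_j)+\sin\alpha_j\,g_j(l_j)=0,\qquad \alpha_j\in[0,\pi),\tag{1}$$
and at the centre the Robin condition
$$f_1(0)=\dots=f_n(0)=\tau\sum_j g_j(0),\qquad\tau\in\mathbb R\cup\{\infty\}.\tag{2}$$
For $\tau=\infty$ the last equation means $\sum_j g_j(0)=0$.

Let $n_\ge$ and $n_\le$ count the $j$ with $\alpha_j\ge\pi/2$ and $\alpha_j\le\pi/2$, respectively. Theorem 6.3 of [1] states that, for some integer $\kappa_0$ (the dislocation index) and all large $R$,
$$-(n_\ge+2)\le d_R-\kappa_0\le n_\le+2.\tag{3}$$
In particular, $|d_R-\kappa_0|\le n+2$. I know of no later improvement. The sharp interlacing theorem of [2] is related, but it compares two extensions of a semibounded operator at the same energy.

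**What is new.**

- Theorem 1 holds for all compact graphs and all self-adjoint vertex conditions. On a star it replaces $n+2$ by $n$, and generically by $n/2$.
- Theorem 2 gives the optimal bounds for each graph, each choice of lengths and each vertex condition.
- Theorem 3 gives the limiting distribution of $d_R$. On a star with rationally independent lengths, the typical deviation is $O(\sqrt n)$.
- Theorem 4 evaluates the optimal bounds for the Robin problem of [1]. It also shows that (3) needs a correction when many $\alpha_j$ vanish.

Several tools are standard. These are the unitary description of vertex conditions [3, 4], counting eigenvalues by eigenphases [5], and equidistribution on a torus [6]. Sums of eigenphases are familiar from the theory of the eta invariant and the Maslov index [7]. Inequalities for eigenphases of products go back to [8].

Two observations drive the proofs. First, the oscillating factors at energies $R$ and $-R$ cancel in a product of unitary matrices. Second, a small oscillating potential can shift the phases at $R$ while leaving those at $-R$ asymptotically unchanged.

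## 2. Setting and results

Put $u=(g-if)/\sqrt2$, $w=(g+if)/\sqrt2$ and $r=p+iq$. Then $Hy=\lambda y$ becomes
$$u'=i\lambda u+irw,\qquad w'=-i\lambda w-i\bar r u.\tag{4}$$

Some edges may be designated *outer*. Their endpoint $l_e$ has degree one and carries condition (1), which reads $w(l_e)=e^{-2i\alpha_e}u(l_e)$. All other edges are *inner*, and for them we set $\alpha_e=0$. Each edge has the following data.

| | outer edge | inner edge |
|---|---|---|
| $m_e$ | $1$ | $2$ |
| $y_{\rm out}$ | $u(0)$ | $(u(0),w(l_e))$ |
| $y_{\rm in}$ | $w(0)$ | $(w(0),u(l_e))$ |
| $\Sigma_\infty$ | $e^{-2i\alpha_e}$ | $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ |
| $L$ | $2l_e$ | $l_eI_2$ |

Put $m=\sum_e m_e$. Taking direct sums over the edges gives vectors $y_{\rm out},y_{\rm in}\in\mathbb C^m$ and $m\times m$ matrices $\Sigma_\infty,L$. On a star all edges are outer and $m=n$.

The boundary form of $H$ is $i(|y_{\rm out}|^2-|y_{\rm in}|^2)$. Hence the self-adjoint conditions at the remaining endpoints are exactly
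$$y_{\rm out}=Sy_{\rm in},\qquad S\text{ unitary}.$$
Let $T$ be the resulting operator. Its spectrum is discrete.

This setting also covers arbitrary Hermitian $L^1$ potentials. In the coordinates $(u,w)$, their diagonal entries can be removed by multiplying $u$ and $w$ by unimodular functions, which changes $r$, $S$ and the $\alpha_e$.

Define
$$W=S\Sigma_\infty,\qquad \nu=\dim\ker(W^2-I),\qquad \mathbb T=\overline{\{e^{iRL}:R\in\mathbb R\}}.$$
The set $\mathbb T$ is a torus of diagonal unitary matrices. Let $\mu$ be its Haar probability measure.

For a unitary matrix $A$ with eigenvalues $e^{i\phi_k}$, define
$$a^+(A)=\frac1{2\pi}\sum_k\phi_k\ \text{ with }\phi_k\in(0,2\pi],\qquad a^-(A)=\frac1{2\pi}\sum_k\phi_k\ \text{ with }\phi_k\in[0,2\pi).$$
For diagonal unitary $D$, put
$$X_\pm(D)=m-a^\mp(WD)-a^\mp(WD^{-1}).$$
None of these objects depends on the potential.

The potential enters the results only through one real number $\eta$. It is defined in (8) by means of the solutions at $\lambda=0$, and Theorem 3 identifies it as the mean of $d_R$.

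**Theorem 1.** *The number $\kappa=\eta-a^+(W^2)$ is an integer, and for all large $R$,*
$$0\le d_R-\kappa\le m+\nu.$$
*For every $n\geq1$ and $0\le\nu\le n$, there is an operator on an $n$-edge star, with this value of $\nu$, for which both bounds are attained at arbitrarily large $R$.*

On a star, $d_R$ therefore eventually stays within $(n+\nu)/2\le n$ of a constant, whatever the matching condition. For each fixed $S$, one has $\nu=0$ for almost every $\alpha$.

**Theorem 2 (optimal bounds).** *Fix the graph, the lengths and the vertex conditions. For every potential and all large $R$,*
$$\min_{\mathbb T}X_-\le d_R-\eta\le\max_{\mathbb T}X_+.$$
*For a residual set of potentials in $\bigoplus_eL^1(0,l_e)$, both bounds are attained at arbitrarily large $R$. The same is true in $\bigoplus_eC[0,l_e]$.*

The *density* of a set $A\subset(0,\infty)$ is $\lim_{R\to\infty}|A\cap(0,R)|/R$.

**Theorem 3 (distribution).** *The functions $X_\pm$ agree $\mu$-almost everywhere; call their common value $X$. The following hold for every potential.*

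*(a) For each integer $k$, the set $\{R:d_R=k\}$ has density $\mu\{\eta+X=k\}$. In particular, the limiting law of $d_R-\eta$ does not depend on the potential.*

*(b) $\eta=\lim_{R\to\infty}R^{-1}\int_0^R d_s\,ds$.*

*(c) $\nu\le d_R-\kappa\le m$ on a set of density one.*

*(d) If the lengths are rationally independent and $s>0$, then $\{R:|d_R-\eta|\ge s\}$ has density at most $2\exp(-2s^2/\sum_e m_e^2)$. On a star this bound is $2e^{-2s^2/n}$.*

Now consider the Robin problem (1), (2) with $\tau\ne0$. Call an edge *resonant* if $\alpha_j\in\{0,\pi/2\}$. Let $n_*$ be the number of resonant edges, and $n_0$ the number of edges with $\alpha_j=0$. With $j$ ranging over the nonresonant edges, put
$$s_j=\frac1{|\sin2\alpha_j|},\qquad \sigma=\sum_j s_j,\qquad \gamma=\frac1\tau+\sum_j\cot2\alpha_j.$$
When $n_*=0$, also put $\rho=\max\{0,\,2\max_j s_j-\sigma\}$.

Write $[\![P]\!]$ for $1$ if $P$ holds and $0$ otherwise. Define $\varepsilon_\pm$ as follows.

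| | $\varepsilon_-$ | $\varepsilon_+$ |
|---|---|---|
| $n_*=0$ | $[\![\gamma>-\sigma]\!]+[\![\gamma>\rho]\!]$ | $[\![\gamma\ge-\rho]\!]+[\![\gamma\ge\sigma]\!]$ |
| $n_*=1$ | $1+[\![\gamma>-\sigma]\!]$ | $[\![\gamma\ge\sigma]\!]$ |
| $n_*\ge2$ | $2$ | $0$ |

**Theorem 4 (Robin conditions).** *There is an even integer $\kappa_\tau$, given by (13), such that for all large $R$,*
$$-n_\ge+\varepsilon_-\le d_R-\kappa_\tau\le n_\le+n_0+\varepsilon_+.\tag{5}$$
*If the lengths are rationally independent, the following also hold.*

*(a) For all $\alpha$ and all $\tau\neq0$, both bounds are attained at arbitrarily large $R$ for a residual set of integrable, or of continuous, potentials.*

*(b) Suppose $n_*=0$ and $|\gamma|\notin\{\rho,\sigma\}$. Then, for every potential, each value allowed by (5) occurs with positive density. There are exactly $n$ such values if $\rho<|\gamma|<\sigma$, and exactly $n+1$ otherwise.*

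*(c) Let $v=\sum_j\{2\alpha_j/\pi\}(1-\{2\alpha_j/\pi\})$, where braces denote fractional parts. If $v>0$, the limiting distribution function of $(d_R-\eta)/\sqrt v$ differs from the standard normal one by at most $C/\sqrt v$, with an absolute constant $C$.*

The condition $\rho<|\gamma|<\sigma$ says that $|\gamma|,s_1,\dots,s_n$ are the side lengths of a nondegenerate polygon. In the situation of (b), inequality (3) allows $n+5$ values. Part (c) with all $\alpha_j=\pi/4$ and $n\to\infty$ shows that the constant $2$ in the exponent of Theorem 3(d) is optimal.

**Corollary 5.** *Suppose $\tau\ne0$, the lengths are rationally independent and $n_0\ge7$. Then there are continuous potentials for which no $\kappa_0$ makes (3) true for all large $R$.*

Indeed, Theorem 4(a) gives potentials with
$$\limsup d_R-\liminf d_R=n_\le+n_\ge+n_0-2>n_\le+n_\ge+4.$$
The discrepancy comes from [1, Lemma 6.6], which treats $\alpha_j=0$ like $0<\alpha_j<\pi/2$. At $\alpha_j=0$, as at $\pi/2$, the free edge spectrum is symmetric and one more value can occur. The coarser bound $n+2$ remains true for a suitable integer $\kappa_0$, by Theorem 1.

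## 3. Eigenphases

The function $a^+$ is upper semicontinuous and $a^-$ is lower semicontinuous. Both are invariant under unitary conjugation and continuous at matrices without eigenvalue $1$. Moreover,
$$a^+(A)-a^-(A)=\dim\ker(I-A),\qquad a^+(A)=m-a^-(A^{-1}),\qquad e^{2\pi i a^\pm(A)}=\det A.$$

**Lemma 6.** *Let $A(t)$ be a real-analytic path of unitary matrices. Using a continuous argument, put*
$$P(t)=\frac1{2\pi}\arg\det A(t)-a^+(A(t)).$$

*(a) If $-iA^*A'\ge0$, then $P$ is nondecreasing.*

*(b) If $-iA^*A'>0$, then $A(t)$ has eigenvalue $1$ only at isolated $t$, and*
$$P(t_2)-P(t_1)=\sum_{t_1\le t<t_2}\dim\ker(I-A(t)).$$
*Also, $a^+(A(t))$ tends to $a^-(A(t_0))$ as $t\downarrow t_0$, and to $a^+(A(t_0))$ as $t\uparrow t_0$.*

*(c) For any unitary $m\times m$ matrices $A,B$,*
$$a^-(AB)\le a^-(A)+a^-(B),\qquad a^+(A)+a^+(B)\le m+a^+(AB).$$

*Proof.* By Rellich's theorem [9, Chapter II], $A(t)$ has analytic eigenvalues $e^{i\phi_k(t)}$ and analytic orthonormal eigenvectors $v_k(t)$. Differentiation gives $\phi_k'=\langle-iA^*A'v_k,v_k\rangle$. Since $P=\sum_k\lceil\phi_k/2\pi\rceil+\text{const}$, parts (a) and (b) follow.

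For (c), write $B=e^{iK}$ with $0\le K<2\pi$. Follow the path $Ae^{itK}$, $0\le t\le1$, starting with phases in $[0,2\pi)$. The phases do not decrease, so at $t=1$ they are nonnegative. Their sum is then $2\pi(a^-(A)+a^-(B))$, and reducing them to $[0,2\pi)$ cannot increase it. This proves the first inequality. Applying it to $B^{-1}A^{-1}$ gives the second. ∎

## 4. An exact formula for $d_R$

Throughout, $\lambda$ is real. Let $y,\tilde y$ solve (4) at energies $\lambda,\tilde\lambda$ and satisfy the outer conditions. Then
$$(u\bar{\tilde u}-w\bar{\tilde w})'=i(\lambda-\tilde\lambda)(u\bar{\tilde u}+w\bar{\tilde w}).$$
Integration over the graph gives
$$\langle y_{\rm in},\tilde y_{\rm in}\rangle-\langle y_{\rm out},\tilde y_{\rm out}\rangle=i(\lambda-\tilde\lambda)\langle y,\tilde y\rangle_{L^2}.\tag{6}$$

In particular $|y_{\rm in}|=|y_{\rm out}|$, so $y_{\rm out}=0$ forces $y=0$. The solution space at energy $\lambda$ has dimension $m$. Therefore $y_{\rm in}=\Sigma(\lambda)y_{\rm out}$ for a unitary, real-analytic matrix $\Sigma(\lambda)=\bigoplus_e\Sigma_e(\lambda)$.

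Put $U(\lambda)=S\Sigma(\lambda)$. Then
$$\dim\ker(T-\lambda)=\dim\ker(I-U(\lambda)).$$
Differentiating (6) in $\lambda$ at $\lambda=\tilde\lambda$, with $y_{\rm out}=\tilde y_{\rm out}$ fixed, gives
$$\langle-iU^*U'y_{\rm out},y_{\rm out}\rangle=\|y\|^2.$$
So Lemma 6(b) applies to $U$.

On each edge, take the solution of (4) with
$$(u,w)(l_e)=\begin{cases}(e^{i\alpha_e},e^{-i\alpha_e})&\text{if }e\text{ is outer},\\(0,1)&\text{if }e\text{ is inner}.\end{cases}$$
The quantity $|w|^2-|u|^2$ is constant and nonnegative, so $w$ never vanishes. Choose a continuous argument of $w$ that equals $-\alpha_e$ at $l_e$, and let $\theta_e(\lambda)$ be its value at $0$. Write
$$\theta_e(\lambda)=\lambda l_e-\alpha_e+\delta_e(\lambda).$$
Since $(\arg w)'=-\lambda-\operatorname{Re}(\bar r u/w)$ and $|u|\le|w|$,
$$|\delta_e(\lambda)|\le\|r_e\|_{L^1}.\tag{7}$$

The pair $(\bar w,\bar u)$ also solves (4). On an outer edge it equals $(u,w)$, so $\Sigma_e=e^{2i\theta_e}$. On an inner edge the two solutions give
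$$\Sigma_e=\frac1{\overline{w(0)}}\begin{pmatrix}\overline{u(0)}&1\\1&-u(0)\end{pmatrix},\qquad\det\Sigma_e=-e^{2i\theta_e}.$$
Consequently
$$\det U(\lambda)=\det W\cdot\exp\Big(2i\sum_e(\lambda l_e+\delta_e(\lambda))\Big).$$

Define
$$\eta=2a^+(U(0))-m-\frac2\pi\sum_e\delta_e(0).\tag{8}$$
Applying Lemma 6(b) on $[0,R)$ and on $[-R,0)$, we obtain, for every $R>0$,
$$d_R-\eta=m-a^+(U(R))-a^+(U(-R))+\frac1\pi\sum_e\big(\delta_e(R)+\delta_e(-R)\big).\tag{9}$$

Taking determinants shows that $e^{2\pi i\eta}=\det W^2=e^{-2\pi iX_\pm(D)}$. Hence $\kappa$ is an integer, and
$$d_R-\eta\ \text{ and }\ X_\pm(D)\ \text{ always lie in the coset }\ \mathbb Z-a^+(W^2).\tag{10}$$
In particular, $X_\pm$ take finitely many values.

**Lemma 7.** *On a fixed edge, let $r_k,\tilde r_k$ be bounded sequences in $L^1$, and let $\lambda_k\in\mathbb R$. Suppose*
$$\sup_x\Big|\int_x^{l_e}(r_k-\tilde r_k)(\xi)e^{-2i\lambda_k\xi}\,d\xi\Big|\longrightarrow0.$$
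*Then the values of $\delta_e(\lambda_k)$ for the two potentials differ by $o(1)$, and so do the matrices $\Sigma_e(\lambda_k)$.*

*Proof.* For the solution chosen above, $\zeta=(e^{-i\lambda x}u,e^{i\lambda x}w)^{\rm t}$ satisfies
$$\zeta'=Q\zeta,\qquad Q=i\begin{pmatrix}0&re^{-2i\lambda x}\\-\bar re^{2i\lambda x}&0\end{pmatrix}.$$
By Gronwall's inequality, $|\zeta_k|$ and $|\tilde\zeta_k|$ are uniformly bounded above and away from zero. Hence $\tilde\zeta_k'$ is bounded in $L^1$.

Integration by parts now gives $\int_x^{l_e}(Q_k-\tilde Q_k)\tilde\zeta_k\to0$ uniformly in $x$. The difference $\zeta_k-\tilde\zeta_k$ vanishes at $l_e$ and satisfies
$$(\zeta_k-\tilde\zeta_k)'=Q_k(\zeta_k-\tilde\zeta_k)+(Q_k-\tilde Q_k)\tilde\zeta_k.$$
By Gronwall's inequality it tends to zero uniformly. Since $|w|\ge|\zeta|/\sqrt2$ is bounded away from zero, both claims follow. ∎

In particular, $U(\lambda)$ and $\delta_e(\lambda)$ depend continuously on the potential. For $r=0$ we have $U(\lambda)=We^{i\lambda L}$ and $\delta_e=0$. Lemma 7 and the Riemann–Lebesgue lemma, which is uniform in the endpoint $x$, therefore give for every fixed potential
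$$U(\lambda)=We^{i\lambda L}+o(1),\qquad\delta_e(\lambda)=o(1)\qquad(\lambda\to\pm\infty).\tag{11}$$

## 5. Proofs of Theorems 1 and 2

### The bounds in Theorem 2

Every sequence $R_k\to\infty$ has a subsequence along which $e^{iR_kL}\to D\in\mathbb T$. Along it, $U(\pm R_k)\to WD^{\pm1}$ by (11). By semicontinuity, all limit points of $a^+(U(\pm R_k))$ lie between $a^-(WD^{\pm1})$ and $a^+(WD^{\pm1})$.

By (9), all limit points of $d_{R_k}-\eta$ along this subsequence lie in $[X_-(D),X_+(D)]$. Together with (10), this proves the bounds for all large $R$.

### Shifting the phases at one energy

Fix a real $t\ne0$. On each edge put
$$\omega_e=-2t-\frac{\pi\operatorname{sgn}t}{l_e},\qquad h_e=\sqrt{\omega_e^2-\pi^2/l_e^2},\qquad r^{R,t}_e(x)=h_e\,e^{2i(R-\omega_e)x}.$$
The amplitude $h_e$ does not depend on $R$ and tends to zero as $t\to0$.

Consider (4) with potential $r^{R,t}_e$ at $\lambda=R$. The substitution $u=e^{i(R-\omega_e)x}u_1$, $w=e^{-i(R-\omega_e)x}w_1$ gives a system with the constant coefficient matrix
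$$K=i\begin{pmatrix}\omega_e&h_e\\-h_e&-\omega_e\end{pmatrix}.$$
Since $K^2=-(\pi/l_e)^2I$, we have $e^{l_eK}=-I$. Hence every solution satisfies
$$u(l_e)=e^{i(R+2t)l_e}u(0),\qquad w(l_e)=e^{-i(R+2t)l_e}w(0).$$
This is exactly the free transfer matrix at energy $R+2t$.

Now fix any potential $r$, and let tildes refer to $r+r^{R,t}$. We apply Lemma 7 twice. At energy $R$ we compare with $r^{R,t}$ and use (7). At energy $-R$ we compare with the zero potential. As $R\to\infty$, this gives
$$\begin{aligned}\tilde U(R)&=We^{i(R+2t)L}+o(1),&\qquad|\tilde\delta_e(R)|&\le h_el_e+o(1),\\ \tilde U(-R)&=We^{-iRL}+o(1),&\tilde\delta_e(-R)&=o(1).\end{aligned}\tag{12}$$

### Optimality in Theorem 2

Work in either of the two Banach spaces of potentials. For $N\in\mathbb N$, let $O_N$ be the set of potentials for which some $R>N$ satisfies
$$\pm R\notin\operatorname{spec}T,\qquad d_R-\eta=\max_{\mathbb T}X_+.$$
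At such an $R$, the right side of (9) is continuous in the potential. By (10) it is locally constant. So $O_N$ is open.

To prove density, fix a potential $r$ and a point $D\in\mathbb T$ maximizing $X_+$. By Lemma 6(b), for small $t>0$ the matrices $WD^{\pm1}e^{itL}$ have no eigenvalue $1$, and
$$m-a^+(WDe^{itL})-a^+(WD^{-1}e^{itL})\longrightarrow X_+(D)\qquad(t\downarrow0).$$
Fix $t>0$ so small that the error in this limit and the number $\pi^{-1}\sum_e h_el_e$ are both less than $1/3$.

By Kronecker's theorem there are $R_k\to\infty$ with $e^{iR_kL}\to De^{-itL}$. For the potentials $r+r^{R_k,t}$, formula (12) gives
$$\tilde U(\pm R_k)\to WD^{\pm1}e^{itL}.$$
For large $k$, the points $\pm R_k$ are therefore not eigenvalues, and (9) gives $|\tilde d_{R_k}-\tilde\eta-X_+(D)|<1$. By (10) this difference is zero. Thus $r+r^{R_k,t}\in O_N$. The perturbation has supremum norm $\max_e h_e$, which is arbitrarily small, so $O_N$ is dense.

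By Baire's theorem, $\bigcap_N O_N$ is a dense $G_\delta$ set. The lower bound is treated in the same way, with $D$ minimizing $X_-$ and $t<0$. Intersecting the two residual sets completes the proof of Theorem 2. ∎

### Proof of Theorem 1

Apply Lemma 6(c) to $A=WD$ and $B=D^{-1}W$. The matrix $B$ is conjugate to $WD^{-1}$, and $AB=W^2$. Hence
$$X_-(D)\ge-a^+(W^2),\qquad X_+(D)\le m-a^-(W^2)=m+\nu-a^+(W^2).$$
Theorem 2 now gives $0\le d_R-\kappa\le m+\nu$ for large $R$.

For sharpness, take a star with $S=I$ and rationally independent lengths. Let $\nu$ of the angles be $0$ and the others $\pi/4$. Then $\mathbb T$ contains all diagonal unitary matrices, and $X_\pm$ are sums over the edges.

An edge with $\alpha_j=0$ contributes $\pm1$ to $X_\pm$ when $D_{jj}=1$. An edge with $\alpha_j=\pi/4$ contributes $-1/2$ when $D_{jj}=1$ and $1/2$ when $D_{jj}=-1$. So $\max X_+-\min X_-\ge n+\nu$, and Theorem 2 supplies the required potentials. ∎

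## 6. Proof of Theorem 3

Let
$$\Omega=\{D\in\mathbb T:\det(I-WD)\det(I-WD^{-1})\ne0\}.$$
The defining function is real-analytic on the connected torus $\mathbb T$. It is not identically zero, by Lemma 6(b) applied to $We^{i\lambda L}$. Thus $\Omega$ is open and has full measure. On $\Omega$ we have $X_+=X_-$, and this function is locally constant by (10).

**(a)** The sets $\Omega_k=\{D\in\Omega:\eta+X(D)=k\}$ are open, and only finitely many are nonempty. Let $C\subset\Omega_k$ be compact. By (9)–(11), $d_R=k$ for all large $R$ with $e^{iRL}\in C$.

By the Kronecker–Weyl theorem, $e^{iRL}$ is equidistributed in $\mathbb T$. Exhausting $\Omega_k$ by the interiors of compact subsets shows that $\{R:d_R=k\}$ has lower density at least $\mu(\Omega_k)$. These lower bounds sum to one, so they are the densities.

**(b)** Since $d_R$ is bounded, by (a) it suffices to prove $\int X\,d\mu=0$. If a unitary matrix $A$ has no eigenvalue $1$, the Fourier series of the sawtooth function gives
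$$\frac m2-a^+(A)=\lim_{s\uparrow1}\frac1\pi\operatorname{Im}\sum_{k\ge1}\frac{s^k}k\operatorname{tr}A^k.$$
The expressions under the limit are bounded in modulus by $m/2$.

Each function $\operatorname{tr}(WD)^k$ is a linear combination of characters of $\mathbb T$. At $D=e^{iRL}$ these characters have the form $e^{iR\omega}$ with $\omega>0$. They are therefore nontrivial and have integral zero. Dominated convergence gives $\int a^+(WD)\,d\mu=m/2$. Since $\mu$ is invariant under inversion, $\int X\,d\mu=0$.

**(c)** Let $D\in\Omega$ and $B=D^{-1}W$. Use the first inequality of Lemma 6(c) with $A=e^{-i\epsilon}WD$, and the second with $A=e^{i\epsilon}WD$. Letting $\epsilon\downarrow0$ gives
$$a^+(W^2)\le m-X(D)\le m+a^-(W^2).$$
Equivalently, $\nu\le X(D)+a^+(W^2)\le m$. Now apply (a).

**(d)** Let $\Pi_e$ be the projection onto the block of the edge $e$. For rationally independent lengths, $\mu$ is the law of $\exp(i\sum_e\phi_e\Pi_e)$ with independent uniform angles $\phi_e$.

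Fix $D_0\in\mathbb T$ and an edge $e$, and put
$$P_\pm(\phi)=\frac{m_e\phi}{2\pi}-a^+(WD_0^{\pm1}e^{i\phi\Pi_e}).$$
By Lemma 6(a), both functions are nondecreasing. Each increases by $m_e$ when $\phi$ increases by $2\pi$. Since
$$X_-(D_0e^{i\phi\Pi_e})=m+P_+(\phi)+P_-(-\phi),$$
changing $\phi_e$ alone changes $X_-$ by at most $m_e$.

McDiarmid's inequality [10] states that a function $F$ of independent variables, which changes by at most $c_e$ when the $e$-th variable changes, satisfies
$$\Pr(|F-\mathbb EF|\ge s)\le2\exp\Big(-2s^2\Big/\sum_e c_e^2\Big).$$
With $c_e=m_e$, this and parts (a) and (b) prove (d). ∎

## 7. Proof of Theorem 4

### An explicit counting function

For $\theta\in\mathbb R^n$, write $e^{2i\theta}=\operatorname{diag}(e^{2i\theta_j})$, and let $\mathbf 1=(1,\dots,1)$. Put
$$M(\theta)=\frac1\tau-\sum_j\cot\theta_j,\qquad G(\theta)=\sum_j\lceil\theta_j/\pi\rceil+[\![M(\theta)>0]\!],$$
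where $M(\theta)=+\infty$ if some $\theta_j\in\pi\mathbb Z$. Call $\theta$ *regular* if $M(\theta)\notin\{0,+\infty\}$. The regular points form an open dense set.

**Lemma 8.** *For the Robin matrix $S$,*
$$G(\theta)=\frac1\pi\sum_j\theta_j-a^+(Se^{2i\theta})+\mathrm{const}.$$
*In particular, $G$ is nondecreasing in each variable.*

*Proof.* The kernel of $I-Se^{2i\theta}$ corresponds to the vectors $c\in\mathbb C^n$ for which $(f_j(0),g_j(0))=c_j(\sin\theta_j,\cos\theta_j)$ satisfies (2). If no sine vanishes, its dimension is $[\![M(\theta)=0]\!]$. If exactly $k\ge1$ sines vanish, its dimension is $k-1$.

Along a line $t\mapsto\theta+t\mathbf 1$, the function $M$ increases strictly from $-\infty$ to $+\infty$ between consecutive poles. So along this line $G$ is a left-continuous step function whose jumps are exactly these dimensions. By Lemma 6(b), the same is true of $\pi^{-1}\sum_j\theta_j-a^+(Se^{2i\theta})$.

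The difference of the two functions is therefore invariant under translation along $\mathbf 1$. Both functions take values in a discrete set and are continuous at regular points, so the difference is locally constant there. Every line in direction $\mathbf 1$ contains a regular point. Hence the difference is locally constant everywhere, and so constant. Monotonicity follows from Lemma 6(a). ∎

Define
$$\kappa_\tau=-2G(\theta_1(0),\dots,\theta_n(0)),\tag{13}$$
and, for $\beta,t\in\mathbb R^n$,
$$\Phi(\beta,t)=G(-\beta+t)+G(-\beta-t).$$
For $D=e^{2it}$ and real $\epsilon$, Lemma 8 and (8) give
$$\kappa_\tau+\Phi(\alpha-\epsilon\mathbf 1,t)=\eta+n-a^+(e^{2i\epsilon}WD)-a^+(e^{2i\epsilon}WD^{-1})+\frac{2n\epsilon}\pi.\tag{14}$$

Let $\mathcal Z(\beta)$ be the set of values $\Phi(\beta,t)$ for which both points $-\beta\pm t$ are regular. We claim that, for all small $\epsilon>0$,
$$\begin{aligned}\eta+\max X_+&=\kappa_\tau+\max\mathcal Z(\alpha-\epsilon\mathbf 1),\\ \eta+\min X_-&=\kappa_\tau+\min\mathcal Z(\alpha+\epsilon\mathbf 1).\end{aligned}\tag{15}$$
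Here $X_\pm$ are extremized over all diagonal unitary matrices.

By compactness and semicontinuity, the right side of (14) is at most $\eta+\max X_++o(1)$ as $\epsilon\to0$, uniformly in $t$. Integrality then gives "$\ge$" in the first line of (15).

Conversely, let $e^{2it_0}$ maximize $X_+$. Choose $t$ with $\|t-t_0\|_\infty<\epsilon/2$ such that both points $-\alpha+\epsilon\mathbf 1\pm t$ are regular. By monotonicity of $G$,
$$\Phi(\alpha-\epsilon\mathbf 1,t)\ge\Phi(\alpha-\epsilon'\mathbf 1,t_0)\qquad(0<\epsilon'<\epsilon/2).$$
Letting $\epsilon'\downarrow0$ and using (14) gives "$\le$". The second line of (15) follows in the same way, with the signs of $\epsilon,\epsilon'$ and the inequalities reversed.

### The nonresonant value set

**Lemma 9.** *Suppose no $\beta_j$ lies in $\frac\pi2\mathbb Z$. Form $s_j,\sigma,\gamma,\rho$ with $\beta$ in place of $\alpha$, and put $k(\beta)=\sum_j\lceil-2\beta_j/\pi\rceil$. Then $\mathcal Z(\beta)-k(\beta)$ consists of all integers $Z$ with*
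$$[\![\gamma\ge-\sigma]\!]+[\![\gamma\ge\rho]\!]\le Z\le n+[\![\gamma>-\rho]\!]+[\![\gamma>\sigma]\!].$$

*Proof.* Let $\theta=-\beta+t$ and $\theta'=-\beta-t$, with no coordinate in $\pi\mathbb Z$. The addition formula for the cotangent gives
$$(\cot\theta_j+\cot2\beta_j)(\cot\theta_j'+\cot2\beta_j)=s_j^2.$$
We can therefore write
$$-\cot\theta_j=\cot2\beta_j+s_jz_j,\qquad-\cot\theta_j'=\cot2\beta_j+s_j/z_j,$$
where the $z_j$ range independently over $\mathbb R\setminus\{0\}$.

The inequality $z_j<0$ holds exactly when the residue of $\theta_j$ modulo $\pi$, taken in $(0,\pi)$, is smaller than that of $-2\beta_j$. Hence
$$\lceil\theta_j/\pi\rceil+\lceil\theta_j'/\pi\rceil=\lceil-2\beta_j/\pi\rceil+[\![z_j<0]\!].$$
Put $A=\gamma+\sum_j s_jz_j$ and $B=\gamma+\sum_j s_j/z_j$. Then $\Phi(\beta,t)-k(\beta)$ equals
$$Z=\#\{j:z_j<0\}+[\![A>0]\!]+[\![B>0]\!],$$
and regularity means $AB\ne0$. Clearly $0\le Z\le n+2$.

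*The values $2,\dots,n$ occur.* For $1\le k\le n-1$, take $k$ coordinates equal to $-\epsilon$ and the others equal to $1/\epsilon$. For small $\epsilon>0$ we get $A>0>B$, so $Z=k+1$.

*The value $n+2$ occurs if and only if $\gamma>\sigma$.* If $Z=n+2$, then all $z_j$ are negative and $0<A+B\le2\gamma-2\sigma$. Conversely, if $\gamma>\sigma$, take $z=-\mathbf 1$.

*The value $n+1$ occurs if $\gamma>-\rho$.* If $\gamma>0$, take $z=-\epsilon\mathbf 1$ with $\epsilon$ small. If $-\rho<\gamma\le0$, choose $k$ with $s_k$ maximal, and take $z_k=1$ and all other $z_j=-1$. Then $A=B=\gamma+\rho>0$.

*If $\gamma\le-\rho$, then $Z\le n$.* Suppose instead that $Z\ge n+1$. The $z_j$ cannot all be negative, since then $A,B<0$. So exactly one coordinate $z_k$ is positive, and $A,B>0$. This means
$$s_kz_k>|\gamma|+\sum_{j\ne k}s_j|z_j|,\qquad \frac{s_k}{z_k}>|\gamma|+\sum_{j\ne k}\frac{s_j}{|z_j|}.$$
Multiplying these inequalities and applying Cauchy–Schwarz gives $s_k>|\gamma|+\sigma-s_k$. Thus $|\gamma|<\rho$, a contradiction.

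Finally, the substitution $(\gamma,z)\mapsto(-\gamma,-z)$ sends $Z$ to $n+2-Z$. So $0$ occurs if and only if $\gamma<-\sigma$, the value $1$ occurs if $\gamma<\rho$, and $Z\ge2$ if $\gamma\ge\rho$. These facts prove the lemma. ∎

### Evaluation of the bounds

We now insert Lemma 9 into (15). Write $\gamma_\beta,\sigma_\beta,\rho_\beta$ for the quantities formed with $\beta$, and keep $\gamma,\sigma,\rho$ for those of Section 2. Let $b_j\in(0,\pi/2)$ be the residue of $\beta_j$ modulo $\pi/2$. The half-angle formulas give
$$\begin{aligned}
\gamma_\beta-\sigma_\beta&=\tfrac1\tau-\sum_j\tan b_j,\\
\gamma_\beta+\sigma_\beta&=\tfrac1\tau+\sum_j\cot b_j,\\
\gamma_\beta+\rho_\beta&=\max\Big\{\gamma_\beta,\ \max_k\Big(\tfrac1\tau+\cot b_k-\sum_{j\ne k}\tan b_j\Big)\Big\},\\
\gamma_\beta-\rho_\beta&=\min\Big\{\gamma_\beta,\ \min_k\Big(\tfrac1\tau-\tan b_k+\sum_{j\ne k}\cot b_j\Big)\Big\},
\end{aligned}$$
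where $\gamma_\beta=1/\tau+\sum_j\cot2b_j$. All four expressions are continuous and decrease strictly when all $b_j$ increase.

**Upper bound.** Take $\beta=\alpha-\epsilon\mathbf 1$ and let $\epsilon\downarrow0$. Then $k(\beta)+n=n_\le+n_0$, and each resonant edge has $b_j=\pi/2-\epsilon$.

- If $n_*=0$, then $\gamma_\beta+\rho_\beta$ and $\gamma_\beta-\sigma_\beta$ decrease strictly to $\gamma+\rho$ and $\gamma-\sigma$.
- If $n_*=1$, then $\gamma_\beta-\sigma_\beta\to-\infty$. In $\gamma_\beta+\rho_\beta$, only the term with $k$ resonant stays bounded, and it decreases strictly to $\gamma-\sigma$.
- If $n_*\ge2$, both expressions tend to $-\infty$.

In each case Lemma 9 gives $\max\mathcal Z(\beta)=n_\le+n_0+\varepsilon_+$ for small $\epsilon$.

**Lower bound.** Take $\beta=\alpha+\epsilon\mathbf 1$ and let $\epsilon\downarrow0$. Then $k(\beta)=-n_\ge$, and each resonant edge has $b_j=\epsilon$.

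- If $n_*=0$, then $\gamma_\beta+\sigma_\beta$ and $\gamma_\beta-\rho_\beta$ increase strictly to $\gamma+\sigma$ and $\gamma-\rho$.
- If $n_*=1$, then $\gamma_\beta+\sigma_\beta\to+\infty$, while $\gamma_\beta-\rho_\beta$ increases strictly to $\gamma+\sigma$.
- If $n_*\ge2$, both expressions tend to $+\infty$.

In each case $\min\mathcal Z(\beta)=-n_\ge+\varepsilon_-$ for small $\epsilon$.

The torus $\mathbb T$ is contained in the group of all diagonal unitary matrices, and equals it for rationally independent lengths. So (15) and Theorem 2 prove (5) and part (a).

### Parts (b) and (c)

Under the hypotheses of (b), Lemma 9 with $\beta=\alpha$ shows that $\mathcal Z(\alpha)$ is exactly the set of integers in the range (5). Each of these values is taken on a nonempty open set of $t$. By (14) with $\epsilon=0$ and Theorem 3(a), each occurs with positive density. Their number is $n+1+\varepsilon_+-\varepsilon_-$, which is $n$ if $\rho<|\gamma|<\sigma$ and $n+1$ otherwise.

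For (c), Theorem 3(a) and (14) show that the limiting law of $d_R-\kappa_\tau$ is that of $\Phi(\alpha,t)$, with the $t_j$ independent and uniform on $[0,\pi]$. Put
$$\xi_j=\lceil(t_j-\alpha_j)/\pi\rceil+\lceil(-t_j-\alpha_j)/\pi\rceil.$$
Then $0\le\Phi(\alpha,t)-\sum_j\xi_j\le2$.

The $\xi_j$ are independent. Each is supported on two consecutive integers and has mean $1-2\alpha_j/\pi$. Their variances therefore sum to $v$, and their third absolute central moments sum to at most $v$. By the Berry–Esseen theorem, the distribution function of $v^{-1/2}\sum_j(\xi_j-\mathbb E\xi_j)$ is within $C_0/\sqrt v$ of the standard normal one, for an absolute constant $C_0$.

By Theorem 3(b), $X=\Phi-\mathbb E\Phi$, and this differs from $\sum_j(\xi_j-\mathbb E\xi_j)$ by at most $2$. That adds at most $2/\sqrt{2\pi v}$ to the error, which proves (c). ∎

## References

1. V. Adamyan, H. Langer, C. Tretter, M. Winklmeier, *Dirac–Krein systems on star graphs*, Integral Equations Operator Theory 86 (2016), 121–150. Numbering follows arXiv:1608.05865.
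2. G. Berkolaiko, G. Cox, Y. Latushkin, S. Sukhtaiev, *The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator*, J. Spectr. Theory, doi:10.4171/JST/590; arXiv:2311.06701.
3. J. Bolte, J. Harrison, *Spectral statistics for the Dirac operator on graphs*, J. Phys. A 36 (2003), 2747–2769.
4. A. Richtsfeld, *Boundary value problems for Dirac operators on graphs*, SIGMA 20 (2024), 022.
5. T. Kottos, U. Smilansky, *Periodic orbit theory and spectral statistics for quantum graphs*, Ann. Physics 274 (1999), 76–124.
6. F. Barra, P. Gaspard, *On the level spacing distribution in quantum graphs*, J. Stat. Phys. 101 (2000), 283–319.
7. P. Kirk, M. Lesch, *The η-invariant, Maslov index, and spectral flow for Dirac-type operators on manifolds with boundary*, Forum Math. 16 (2004), 553–629.
8. A. A. Nudel'man, P. A. Shvartsman, *The spectrum of the product of unitary matrices*, Uspekhi Mat. Nauk 13:6 (1958), 111–117.
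9. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
10. C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics 1989, Cambridge University Press, 148–188.
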